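\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pH}{{}^{p}\!H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\amb}{amb}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}

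\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Complete intersections and their mirror $D$-modules]{The quantum cohomology of a complete intersection in a toric orbifold and its mirror $D$-module, without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasismooth complete intersection in a weighted projective space or, more generally, in a projective toric orbifold with torsion free Picard group. We attach to $X$ a Landau-Ginzburg model and a Brieskorn lattice. We prove that the completion of this lattice is the big quantum differential system of $X$, restricted to a subring of the orbifold cohomology which contains all the ambient classes. No convexity, nef partition or positivity is required. For every quasismooth Fano weighted complete intersection we also obtain an algebraic mirror theorem for the small quantum cohomology. In both cases the solution of the Birkhoff problem and, up to a constant, the metric are determined by the $B$-model.
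\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Douai and Mann \cite[Theorem 5.1.1]{DM} express mirror symmetry for a weighted projective space $\PP(w)$ as an isomorphism of {\em quantum differential systems}, that is, of trivial bundles on $\PP^1\times\CC^*$ carrying a flat meromorphic connection and a flat metric. One system comes from the small quantum orbifold cohomology (the $A$-model). The other comes from a solution of the Birkhoff problem for the Brieskorn lattice of a Laurent polynomial (the $B$-model). They suggest extending the comparison to complete intersections in $\PP(w)$. We do this for all the quasismooth Fano ones. We then remove the Fano hypothesis and pass to the big quantum cohomology, at the price of a formal completion.

For toric orbifolds themselves the question has been settled by Iritani \cite{Ir1} and by Coates, Corti, Iritani and Tseng \cite{CCIT2}. For complete intersections, the expected mirrors go back to Givental \cite{Gi1} and Hori-Vafa \cite{HV}. Iritani \cite{Ir2} compares solutions of the quantum differential equation with oscillatory integrals, and proves a mirror isomorphism for Batyrev's Calabi-Yau hypersurfaces. Mann-Mignon \cite{MM} and Reichelt-Sevenheck \cite{RS} describe the small ambient quantum $D$-module of a nef complete intersection in a toric manifold, the latter by means of an intersection cohomology $D$-module. These results on complete intersections rest on the quantum Lefschetz principle, hence on {\em convexity}. In $\PP(w)$, convexity asks that every weight divide every degree, and the principle can fail without it \cite{CGIJJM}.

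In the non-convex case, genus zero invariants have been computed by Gu\'er\'e \cite{Gu}, Wang \cite{Wa} and Janda-Sultani-Zhou \cite{JSZ,Su}, the last using the wall-crossing theorem of \cite{Zh}. Heath and Shoemaker \cite{HS} prove a quantum Serre duality for two-pointed quasimaps. To our knowledge, the quantum differential system has not been identified with a Brieskorn lattice in this generality.

Let $X=\{F_1=\dots=F_c=0\}$ be a smooth complete intersection in a toric orbifold $\PP$. Our Landau-Ginzburg model is
$$W=x_1+\dots+x_m-p_1-\dots-p_c+\sum_{u\in A}s_ux^u$$
on the fibers of a monomial map $q$, which is $q=\prod x_i^{w_i}/\prod p_j^{d_j}$ for a complete intersection of degrees $d_j$ in $\PP(w)$. The $x^u$ are monomials in the $x_i$ and the $p_j$, taken in a cone $C$ which is read off from the Newton polytopes of the $F_j$. They may involve negative powers of the $p_j$, and this is how the lack of convexity shows up. Our Brieskorn lattice $G_0$ is generated, inside the Gauss-Manin system of $W$, by the monomial forms whose exponent is interior to the cone spanned by the exponents of $W$. On the $A$-side, let $H_{\tor}$ be the span of the virtual classes of the coordinate strata in the sectors of $X$. It contains the ambient classes. We show that
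\begin{enumerate}
\item if the equations of $X$ and its anticanonical class are ample on $\PP$, and if the $s_u$ have positive degree, then $G_0$ is isomorphic, with no completion, to an orthogonal direct factor of the $A$-model which contains the ambient classes (Theorem \ref{thm:fano}). An explicit choice of $A$ and of the $s_u$ gives the small quantum cohomology (Corollary \ref{cor:small});
\item for {\em every} $X$, and for $A$ large enough, the completion of $G_0$ is isomorphic to the big $A$-model on $H_{\tor}$ (Theorem \ref{thm:big}).
\end{enumerate}
In both cases the lattice has exactly one solution of the Birkhoff problem and, up to a constant, one metric. The isomorphisms are thus isomorphisms of quantum differential systems. The theorem of Douai and Mann is the case $c=0$, $A=\emptyset$ of (1). The monomials $x^u$ are needed in general, even for the small quantum cohomology (Example \ref{ex:2}).

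The $I$-function of \cite{Wa,Zh,JSZ} is our only input from enumerative geometry. It gives a map from differential forms to the $A$-model, and the problem is to show that its kernel consists of the relations which hold in the Gauss-Manin system. For (1) we confront a simplicity property of the $B$-model with the self-duality of the $A$-model. For (2) we find a presentation of $H_{\tor}$ (Theorem \ref{thm:limit}), using the decomposition theorem and the vanishing cycles of the Cayley polynomial of $X$. We do not treat the classes orthogonal to $H_{\tor}$, integral structures, or convergence in (2).

Section \ref{sec:qds} fixes the notion of quantum differential system. The $A$-model and the $B$-model are described in sections \ref{sec:A} and \ref{sec:B}. We compare them in section \ref{sec:small}, where (1) is proved. The classical limit is computed in section \ref{sec:limit}. Section \ref{sec:big} contains the proof of (2) and its application to Frobenius manifolds.

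\section{Quantum differential systems}\label{sec:qds}

We use a base which contains the classical limit. Let $\LL\subset\Lambda$ be lattices with finite quotient $\Pi$. Let $\Lambda_+$ be the set of points of $\Lambda$ in a strictly convex rational polyhedral cone of full dimension, and let $A$ be a finite set. Put
$$R=\CC[q^\beta,s_u\ ;\ \beta\in\Lambda_+,\ u\in A]$$
and let $\mm$ be the ideal generated by the nonconstant monomials. For a vector space $E$, we write $E\{z\}$ ({\em resp.} $E\{z^{\pm1}\}$) for the space of formal series in $q$ and $s$ with coefficients in $E[z]$ ({\em resp.} $E[z^{\pm1}]$).

Monomials are given a {\em degree} in $\QQ$ and a {\em charge} in $\Pi$. The variable $z$ has degree $1$ and charge $0$, and $q^\beta$ has charge $\beta$. The word {\em homogeneous} refers to both gradings. We denote by $\gr$ the degree operator and by $\mathfrak E$ the derivation it defines on $R$. For $D\in\LL^\vee_\CC$ put $\partial_Dq^\beta=(D\cdot\beta)q^\beta$. A {\em vector field} is an $R$-linear combination of the $\partial_D$ and the $\partial_{s_u}$.

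\begin{definition}
A {\em quantum differential system} of weight $n$ is a tuple $(\cE,\nabla,E,S)$ where
\begin{itemize}
\item $\cE$ is a free $R[z]$-module of finite rank, graded by degree and charge;
\item $\nabla$ is a homogeneous flat connection such that $z\nabla_\xi\cE\subset\cE$ for all vector fields $\xi$, and
\begin{equation}\label{eq:z}
\nabla_{z\partial_z}=\gr-\nabla_{\mathfrak E};
\end{equation}
\item $E$ is a {\em solution of the Birkhoff problem}: the $\CC$-span of a homogeneous basis in which the matrices of the $z\nabla_\xi$ do not depend on $z$;
\item $S:\cE\times\cE\to z^nR[z]$ is a {\em metric}: a nondegenerate flat pairing of charge $0$, linear in the first argument and linear through $z\mapsto-z$ in the second.
\end{itemize}
Replacing $R[z]$ by $\CC\{z\}$ gives a {\em formal} quantum differential system.
\end{definition}

The space $E$ extends $\cE$ to a trivial bundle with a logarithmic pole at $z=\infty$. If we invert the $q^\beta$ and keep the sections of charge $0$, we get a system on $\PP^1\times\Spec\CC[\LL]\times\CC^A$ as in \cite{DM}. This operation is the quotient by the Picard group performed there.

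Modulo $\mm$, the operator $z\nabla_{\partial_D}$ is an endomorphism $N_D$ of $E$ of degree $1$. We say that $E$ has the {\em Lefschetz property} if each of its charge components satisfies the hard Lefschetz theorem, about some middle degree, for some $N_D$.

\begin{lemma}\label{lem:rigid}
Let $(\cE,\nabla,E,S)$ be a quantum differential system, formal or not, with the Lefschetz property.\\
(1) $E$ is the only solution of the Birkhoff problem for $(\cE,\nabla)$.\\
(2) Assume that the part of $E$ of degree and charge $0$ is a line, and that this line generates $\cE$ under $\nabla$ once $z$ and the monomials are inverted. Then the metric is unique up to a constant.
\end{lemma}

\begin{proof}
Let $T$ be either the change of basis to a second solution, normalized by $T\equiv1$ modulo $(\mm,z)$, or a flat endomorphism of $\cE$ preserving degree and charge. In both cases
$$z\,\xi(T)+B_\xi T=TB'_\xi$$
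where $B_\xi$ and $B'_\xi$ do not depend on $z$. The reduction $T_0=\sum_i z^i\Psi_i$ of $T$ modulo $\mm$ commutes with the $N_D$. The operator $\Psi_i$ preserves the charge and lowers the degree by $i$. An operator of negative degree commuting with a Lefschetz operator kills the primitive elements, hence vanishes. So $T_0$ does not depend on $z$.

Take $\xi=\partial_D+\sum s_u\partial_{s_u}$ with $D>0$ on $\Lambda_+\smallsetminus\{0\}$, and expand everything in eigenvectors of $\xi$. If $\nu>0$ is the least eigenvalue with $T_\nu\ne0$, then $z\nu T_\nu+[N_D,T_\nu]$ does not depend on $z$. This is impossible, as one sees on the highest power of $z$. Hence $T$ is constant, which gives (1).

A second metric has the form $S(T\cdot,\cdot)$ for a flat endomorphism $T$ as above. Being constant, $T$ acts on the given line by a scalar. Being flat, it is equal to this scalar.
\end{proof}

\section{$A$-model}\label{sec:A}

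\subsection{The setting}

Let $K\subset(\CC^*)^m$ be a subtorus with cocharacter lattice $\LL$. Let $\PP=[U/K]$ be a projective toric orbifold, where $U\subset\CC^m$ is the stable locus. We assume that each coordinate $\zeta_i$ vanishes somewhere on $U$, so that $\Pic\PP=\LL^\vee$, and we denote by $D_i$ the class of $\{\zeta_i=0\}$. The basic example is $\PP(w_1,\dots,w_m)$ with $\gcd(w_i)=1$. We shall use the following standard fact.
\begin{itemize}
\item[$(*)$] If a point of $U$ has $\zeta_i=0$ for all $i\notin J$, then the $D_i$, $i\in J$, span $\LL^\vee_\QQ$. Moreover, any $\beta\in\LL_\QQ$ with $D_i\cdot\beta\geq0$ for all $i\in J$ lies in the Mori cone.
\end{itemize}

Let $F_1,\dots,F_c$ be sections of line bundles $E_1,\dots,E_c$. We assume that $(F_1,\dots,F_c)$ is transverse to the zero section and that its zero locus $X$ is nonempty and connected. Put
$$n=\dim X,\qquad N=m+c,\qquad D_{m+j}=-E_j,\qquad c_1=D_1+\dots+D_N.$$
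None of the $D_i$ is zero, and $c_1$ restricts to $-K_X$. Put $\epsilon_i=1$ for $i\leq m$ and $\epsilon_i=-1$ for $i>m$. Choose a common multiple $r$ of the orders of the stabilizers of $\PP$. We take $\Lambda=\frac1r\LL$, and $\Lambda_+$ is its intersection with the Mori cone.

\subsection{Combinatorics}

Embed $\LL$ in $\ZZ^N$ by $\beta\mapsto(D_i\cdot\beta)$ and put $L=\ZZ^N+\Lambda$. Then $L/\ZZ^N=\Pi$, so that elements of $L$ have a charge. We write $v\in\RR^N$ as $(a,b)\in\RR^m\times\RR^c$, and $|v|$ is the sum of its coordinates. Let $\ee_i$ be the standard basis and $\delta=\ee_{m+1}+\dots+\ee_N$.

We call $v$ {\em normalized} if $a\geq0$ and if some point of $U$ has $\zeta_i=0$ whenever $a_i>0$. The fan of $\PP$ is complete, so any $v\in L$ is uniquely a sum $\bar v+\beta$ with $\bar v$ normalized and $\beta\in\Lambda$. If $a\geq0$, then $\beta\in\Lambda_+$ by $(*)$.

Consider the Cayley polynomial $\varphi=\sum_j\zeta_{m+j}F_j(\zeta_1,\dots,\zeta_m)$ and the cone
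$$C=\{v\in\RR^N\mid\langle\mu,v\rangle\geq0\text{ for all exponents $\mu$ of }\varphi\}.$$
These exponents vanish on $\LL$ and take the value $1$ on $\delta$. Hence $C$ contains $\LL_\RR$ and the $\ee_i$, and its interior satisfies
\begin{equation}\label{eq:gor}
L\cap C^\circ=\delta+(L\cap C).
\end{equation}

{\em From now on $A$ is a finite set of normalized elements of $L\cap C$.} The variable $s_u$ has degree $1-|u|$ and charge $-u$, and $q^\beta$ has degree $|\beta|=c_1\cdot\beta$. Let $\sigma\subset C$ be the cone generated by $\LL_\RR$, the $\ee_i$ and $A$. We note that
\begin{equation}\label{eq:int}
\text{if $v\in\sigma^\circ$, $v'\geq0$, and $v'_i>0$ whenever $v_i>0$, then $v'\in\sigma^\circ$,}
\end{equation}
because $v'-tv\geq0$ for small $t>0$. This applies to the vector $v^\flat\in[0,1]^N$ defined by
\begin{equation}\label{eq:flat}
v^\flat_i=1\text{ if }v_i\in\ZZ_{>0},\qquad v^\flat_i=\{v_i\}\text{ otherwise,}
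\end{equation}
where $\{\cdot\}$ is the fractional part.

\subsection{Toric classes}

Let $H$ be the even cohomology of the inertia stack of $X$, graded by half the orbifold degree. For $g\in\Pi$, let $X_g\subset\PP_g$ be the sectors of $\exp(2\pi\sqrt{-1}g)\in K$. Their classes have charge $g$. If $v=(a,b)\in L$ has charge $g$, then $\PP_g$ is defined by $\zeta_i=0$ for $a_i\notin\ZZ$. The sector $X_g$ is cut out transversally in $\PP_g$ by the $F_j$ with $b_j\in\ZZ$, and its age is $\sum\{a_i\}-\sum\{-b_j\}$. Let $H_{\amb}\subset H$ be the span of the classes restricted from the $\PP_g$.

Assume that $v\in L\cap C^\circ$. Define $\PP_v\subset\PP_g$ by $\zeta_i=0$ unless $a_i\in\ZZ_{\leq0}$. If $b_j\leq0$ then $F_j$ vanishes on $\PP_v$, since a surviving monomial would give $\langle\mu,v\rangle\leq0$. Thus $X_g\cap\PP_v$ is the zero locus in $\PP_v$ of the section $(F_j)_{b_j\in\ZZ_{>0}}$. We denote by
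$$Z(v)\in H^*(X_g)$$
the localized top Chern class of this section, pushed forward to $X_g$. It is the fundamental class of $X_g\cap\PP_v$ when the latter has the expected dimension. By construction $Z(v)=Z(v^\flat)$ and
\begin{equation}\label{eq:Z}
Z(v+\ee_i)=\epsilon_iD_i\,Z(v)\ \text{ if }v_i=0,\qquad Z(v+\ee_i)=Z(v)\ \text{ otherwise.}
\end{equation}

\begin{definition}
$H_\sigma$ ({\em resp.} $H_{\tor}$) is the span of the $Z(v)$ for $v$ in $L\cap\sigma^\circ$ ({\em resp.} $L\cap C^\circ$).
\end{definition}

The space $H_{\tor}$ is a version of the admissible state space of \cite{JSZ}. Below, the Lefschetz property refers to the cup product by an ample class of $\PP$.

\begin{lemma}\label{lem:H}
(1) $H_\sigma$ contains $H_{\amb}$ and is stable under multiplication by $H^2(\PP)$.\\
(2) If the $E_j$ are ample, $H_\sigma$ has the Lefschetz property.\\
(3) If $H_\sigma$ has the Lefschetz property, the orbifold Poincar\'e pairing is nondegenerate on it.
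\end{lemma}

\begin{proof}
(1) If $Z(v)\neq0$, the $D_i$ with $v_i^\flat=0$ span $H^2(\PP)$ by $(*)$. Stability then follows from \eqref{eq:Z}. If $a\in[0,1[^m$ and $b\in\,]0,1]^c$, then $Z(v)$ is the unit $\mathbf 1_g$ of $X_g$. Such a $v$ lies in $\sigma^\circ$: as $\PP$ is complete there is $\beta$ with $D_i\cdot\beta>0$ for all $i\leq m$, and $v+t\beta$ has positive coordinates for small $t>0$.

(2) The complement of $X_g$ in $\PP_g$ is covered by the affine open sets $\{F_j\neq0\}$, $b_j\in\ZZ$. The weak and hard Lefschetz theorems show that all classes of $X_g$ outside the middle degree are ambient. We conclude by (1).

(3) The space $H_\sigma\cap H^*(X_g)$ is spanned by algebraic classes and is compatible with the Lefschetz decomposition. By the Hodge-Riemann relations, the Poincar\'e pairing of $X_g$ is nondegenerate on it. It remains to see that $H_\sigma$ is stable under the involution $X_g\simeq X_{-g}$. This involution sends $Z(v)$ to $Z(v')$, where $v'$ is obtained from $v^\flat$ by changing each nonintegral coordinate $t$ into $1-t$. By \eqref{eq:int}, $v'\in\sigma^\circ$.
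\end{proof}

\begin{example}\label{ex:1}
Let $X$ be a general surface of degree $10$ in $\PP(1,2,3,5)$. It is Fano and has one orbifold point, of type $\frac13(1,1)$. The bundle $\mathcal O(10)$ is not convex. The classes of degree less than $1$ are spanned by $Z(u_0+\delta)=1$ and $Z(u_1+\delta)=\mathbf 1_g$, where
$$u_0=0,\qquad u_1=(\tfrac23,\tfrac13,0,\tfrac13;-\tfrac23),\qquad|u_1|=\tfrac23.$$
\end{example}

\subsection{The $A$-model quantum differential system and the $I$-function}

Let $\tau$ be a formal series in $q,s$ with coefficients in $H$ and no constant term. Let $\bullet_\tau$ be the big quantum product at $\tau$, with Novikov variables $q^\beta$. On $H\{z\}$ we put
$$\nabla_{\partial_D}=\partial_D+\tfrac1z(D+\partial_D\tau)\bullet_\tau,\qquad\nabla_{\partial_{s_u}}=\partial_{s_u}+\tfrac1z(\partial_{s_u}\tau)\bullet_\tau,$$
and $S(\phi,\phi')=z^n\langle\phi,\phi'\rangle$ for $\phi,\phi'\in H$. If $\tau$ has degree $1$ and charge $0$, then $(H\{z\},\nabla,H,S)$ is a formal quantum differential system \cite[\S2.2]{Ir1}. We call it the {\em $A$-model along $\tau$}. For $\tau=0$ it is the {\em small} $A$-model, with parameters in $H^2(\PP)$. The convention of \cite{DM} is obtained by changing the sign of $z$.

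Let $\nabla^0$ be the connection given by $\nabla^0_{\partial_D}=\partial_D+D/z$ and $\nabla^0_{\partial_{s_u}}=\partial_{s_u}$. The operator $\mathbb S_\tau$ defined by
$$\langle\mathbb S_\tau\phi,\phi'\rangle=\langle\phi,\phi'\rangle+\sum_{(\beta,l)\neq0}\frac{q^\beta}{l!}\Big\langle\phi,\tau,\dots,\tau,\frac{\phi'}{z-\psi}\Big\rangle_{0,l+2,\beta}$$
satisfies $\nabla^0_\xi\,\mathbb S_\tau=\mathbb S_\tau\nabla_\xi$. The difference $\mathbb S_\tau-1$ vanishes modulo $\mm$ and has only negative powers of $z$. Moreover $\mathbb S_\tau1=1+\tau/z+O(z^{-2})$.

For $\ell\in\QQ$ put $h(\ell,D)=\prod_{t\leq\ell}(D+tz)/\prod_{t\leq0}(D+tz)$, where $t$ runs through the {\em nonzero} elements of $\ell+\ZZ$. For $v=(a,b)\in L\cap C^\circ$ define
$$[v]=\frac{\prod_jh(b_j-1,E_j)}{\prod_{i\leq m}h(-a_i,D_i)}\,Z(v)\in H[z^{\pm1}].$$
This element has degree $|v|-c$, and it equals $Z(v)$ if $v\in[0,1]^N$. The ratio $h(\ell,D)/h(\ell-1,D)$ is $D+\ell z$ for $\ell\neq0$ and $1$ for $\ell=0$. Together with \eqref{eq:Z}, this gives
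\begin{equation}\label{eq:contig}
\epsilon_i[v+\ee_i]=(D_i-v_iz)[v]\qquad(1\leq i\leq N).
\end{equation}
Finally put
\begin{equation}\label{eq:I}
I_v=\sum_{l\in\NN^A}\sum_{\beta\in\Lambda}\frac{s^lq^\beta}{l!\,z^{|l|}}\Big[v+\sum_ul_uu-\beta\Big].
\end{equation}
If $a\geq0$, then only $\beta\in\Lambda_+$ contribute, by $(*)$. In this case $I_v\in H\{z^{\pm1}\}$ and $I_v\equiv[v]$ modulo $\mm$.

\begin{theorem}[\cite{Wa,Zh,JSZ}]\label{thm:I}
There is a unique $\tau$ such that $I_\delta\in\mathbb S_\tau H\{z\}$. Moreover $z\partial_{s_u}I_\delta\in\mathbb S_\tau H\{z\}$ for all $u\in A$.
\end{theorem}

We explain how to read this in the references, and introduce on the way some notation for later use. Put $\bar A=\{1,\dots,N\}\sqcup A$ and $\widetilde L=L\oplus\ZZ^A\subset\QQ^{\bar A}$. For $k\in\RR^{\bar A}$ let
$$\vv(k)=\sum_ik_i\ee_i+\sum_uk_uu,\qquad\widetilde\Lambda=\{k\in\widetilde L\mid\vv(k)\in\Lambda\}.$$
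Let $\widetilde K\subset(\CC^*)^{\bar A}$ be the subtorus with Lie algebra $\widetilde\Lambda_\CC$. It is an extension of $(\CC^*)^A$ by $K$. Multiply each monomial $\zeta^\mu$ of $\varphi$ by $\prod_u\zeta_u^{\langle\mu,u\rangle}$. Since $A\subset L\cap C$, this gives a $\widetilde K$-invariant polynomial $\widetilde\varphi=\sum_j\zeta_{m+j}\widetilde F_j$ on $\CC^{\bar A}$.

Let $\eta$ be ample on $\PP$ and consider the rational character $\widetilde\eta(k)=\eta\cdot\vv(k)+\sum_uk_u$ of $\widetilde K$. Since $u_i\geq0$ for $i\leq m$, its semistable locus in $\CC^m\times\CC^A$ is $U\times(\CC^*)^A$. So $X$ is the GIT quotient of $\{\widetilde F_1=\dots=\widetilde F_c=0\}$ by $\widetilde K$. This is an extended presentation in the sense of \cite{JSZ}, and $I_\delta$ is its quasimap $I$-function \cite[(1.1)]{Wa}. Indeed, for the term of \eqref{eq:I} with argument $(a,b)$, the sections $\zeta_i$, $\zeta_u$ and $\widetilde F_j$ have degrees $-a_i$, $l_u$ and $b_j-1$. The class $Z(a,b)$ is the virtual class of the fixed locus, and the other factors come from its virtual normal bundle.

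By quasimap wall-crossing \cite{Wa,Zh}, $zI_\delta$ lies on Givental's cone. For $c\geq2$ the $\widetilde F_j$ need not form a regular sequence, and we use the theorem in the form which allows this, see \cite[\S2]{JSZ} and \cite{Su}. Finally, a point $f$ of the cone has tangent space $T=\mathbb S_\tau H\{z\}$ for a unique $\tau$, and $f\in zT$, see \cite{Gi2} and \cite[Appendix B]{CCIT1}.

The series $\tau$ of Theorem \ref{thm:I} is the {\em mirror map}. By uniqueness it has degree $1$ and charge $0$.

\section{$B$-model}\label{sec:B}

\subsection{The setting}

Write $x^v$, $v\in L$, for the monomials of $\CC[L]$. Put $x_i=x^{\ee_i}$, $p_j=x_{m+j}$, and $q^\beta=x^\beta$ for $\beta\in\Lambda$. We consider the function
$$W=\sum_{i=1}^mx_i-\sum_{j=1}^cp_j+\sum_{u\in A}s_ux^u$$
on the fibers of $\Spec\CC[L][s^{\pm1}]\to\Spec\CC[\Lambda][s^{\pm1}]$. For $A=\emptyset$ this is the potential of \cite{HV}, before elimination of the $p_j$. If $x^v$ is given degree $|v|$, then $W$ has degree $1$ and charge $0$.

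We also use the coordinates $y_i=x_i$ and $y_u=s_ux^u$. With $\epsilon_u=1$ we have $W=\sum_{\alpha\in\bar A}\epsilon_\alpha y_\alpha$. The monomials on the total space are the $y^k=x^{\vv(k)}\prod s_u^{k_u}$ with $k\in\widetilde L$, and those on the base are the $y^k$ with $k\in\widetilde\Lambda$. We say that $k$ is {\em interior} if $\vv(k)\in\sigma^\circ$. Define $k^\flat$ by \eqref{eq:flat}. As in \eqref{eq:int}, it is interior if $k$ is.

\subsection{Gauss-Manin systems and Brieskorn lattices}

Let $\Omega^\bullet$ denote relative forms, and let $\omega$ be $z^{-c}$ times the invariant volume form of the fibers. The Gauss-Manin system is
$$G=\Omega^{\mathrm{top}}[z^{\pm1}]/(zd+dW\wedge)\,\Omega^{\mathrm{top}-1}[z^{\pm1}],$$
with the connection induced by $e^{-W/z}\circ d\circ e^{W/z}$. It satisfies \eqref{eq:z} because $W$ has degree $1$.

\begin{definition}
The {\em Brieskorn lattice} $G_0$ is the $R[z]$-submodule of $G$ generated by the classes $x^v\omega$ with $v\in L\cap\sigma^\circ$ normalized.
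\end{definition}

It contains $x^v\omega$ for all $v\in L\cap\sigma^\circ$ with $a\geq0$, so it is stable under the $z\nabla_\xi$. If $c=0$ we have $\sigma=\RR^N$, and $G_0$ is an extension of the usual Brieskorn lattice to the limit point. The use of interior monomials, and of series like \eqref{eq:I} indexed by them, comes from the work of Borisov with Mavlyutov and Horja \cite{BM,BH}; compare also \cite{Ir2,RS,Sh}.

The operators $\theta_\alpha=zy_\alpha\partial_{y_\alpha}+\epsilon_\alpha y_\alpha$ commute and satisfy
\begin{equation}\label{eq:theta}
(\theta_\alpha-k_\alpha z)\,y^k\omega=\epsilon_\alpha\,y^{k+\ee_\alpha}\omega.
\end{equation}
The module $G$ is the quotient of $\bigoplus_k\CC[z^{\pm1}]y^k\omega$ by the images of the operators $\sum\xi_\alpha\theta_\alpha$ with $\xi\perp\widetilde\Lambda$. It is therefore a module over the polynomial ring
$$\cS=\CC[\theta_\alpha]\big/\big(\textstyle\sum\xi_\alpha\theta_\alpha\ ;\ \xi\perp\widetilde\Lambda\big)$$
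of the vector space $\widetilde\Lambda_\CC$. No $\theta_\alpha$ is zero in $\cS$. On $G$, $\theta_u$ acts as $z\nabla$ along $s_u\partial_{s_u}$, and $\theta_i$ acts as $z\nabla$ along $\partial_{D_i}-\sum_uu_is_u\partial_{s_u}$.

Let $M$ be the analogous quotient of $\bigoplus_{k\text{ interior}}\CC[z^{\pm1}]y^k\omega$. It has the same structures, and there is a natural map
$$\iota:M\to G.$$
This map is not injective in general: a relation between interior forms may be the differential of a form which is not interior.

\subsection{A simplicity property}

Let $M_\pm$ and $G_\pm$ be the parts of charge $0$ of $M$ and $G$, specialized at $z=\pm1$. They are $D$-modules on the torus $\mathcal M$ whose characters are $\widetilde\Lambda\cap\ZZ^{\bar A}$. Nothing is lost in this way about homogeneous submodules. Indeed the units $q^\beta$ identify the various charges, and in charge $0$ the degrees are integers and $z$ is a unit of degree $1$. In what follows, {\em torsion} means $\cS$-torsion.

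\begin{proposition}\label{prop:simple}
(1) $G$ is torsion free over $\cS[z^{\pm1}]$, $G_\pm$ is torsion free, and no monomial form is zero in them.\\
(2) The kernel of $\iota:M_\pm\to G_\pm$ is the torsion of $M_\pm$. Each of its elements is killed by a product of operators $\theta_\alpha-t$ with $t\in\ZZ$.\\
(3) Every proper $D$-submodule of $M_\pm$ is contained in $\ker\iota$.
\end{proposition}

\begin{proof}
(1) By \eqref{eq:theta}, $\CC[z^{\pm1}][y]\,y^k\omega$ is free over $\CC[z^{\pm1}][\theta_\alpha]$, with basis $y^k\omega$. Hence each charge component of $G$ is a filtered direct limit of free $\cS[z^{\pm1}]$-modules of rank one. The transition maps are, up to sign, products of elements $\theta_\alpha-tz$. They are injective, also at $z=\pm1$.

(2) After inverting the $\theta_\alpha-t$, two monomials $y^k\omega$ and $y^{k'}\omega$ of $M_\pm$ become unit multiples of $y^{\max(k,k')}\omega$. So $M_\pm$ becomes cyclic, and $\iota$ becomes injective by (1). This also shows that $M_\pm$ has rank one over $\cS$.

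(3) Because the rank is one, it is enough to prove that a torsion quotient $D$-module $M'$ of $M_\pm$ is zero. We use the $\theta_\alpha/z$ as coordinates on $\Spec\cS=\widetilde\Lambda_\CC$. Assume that $y^k\omega\neq0$ in $M'$. The zero set $\Sigma$ of its annihilator is then a nonempty proper closed subset. Pick $\lambda\in\Sigma$ and put
$$B=\{\alpha\mid\lambda_\alpha-k_\alpha\in\NN\}.$$
Let $e\in\widetilde\Lambda\cap\ZZ^{\bar A}$ satisfy $e_\alpha\leq0$ for all $\alpha\in B$, and let $e^+=\max(e,0)$. By \eqref{eq:theta}, $y^{k+e^+}\omega$ is the product of $y^k\omega$ by a polynomial which does not vanish at $\lambda$. It is also a multiple of $y^{k+e}\omega$. So $\lambda$ lies in the support of $y^{k+e}\omega$. This support is $\Sigma+e$, because $y^e$ is a unit on $\mathcal M$. Thus $\lambda-e\in\Sigma$.

Put $\rho=\re(k-\lambda)$. We have $\vv(\rho)\in\sigma^\circ$, so $\vv(\rho)\equiv\vv(\rho')$ modulo $\LL_\RR$ for some $\rho'$ with positive coordinates. The vector $\rho-\rho'$ lies in $\widetilde\Lambda_\RR$ and its coordinates in $B$ are negative. Hence the $e$ above include all the lattice points of a nonempty open cone. They are Zariski dense, which contradicts $\Sigma\neq\widetilde\Lambda_\CC$.
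\end{proof}

\section{The mirror partner of the small quantum cohomology}\label{sec:small}

\subsection{Correspondence}

Let $\tau$ be the mirror map. For $v\in L\cap\sigma^\circ$ put
$$\Theta(x^v\omega)=I_v,\qquad\gamma=\mathbb S_\tau^{-1}\Theta,$$
and extend linearly over $\CC[z^{\pm1},s^{\pm1}]$. These maps are linear in $q$, since $I_{v+\beta}=q^\beta I_v$. They take values in $H\{z^{\pm1}\}$ with the monomials inverted. Choose $v_1,\dots,v_\kappa$ in $L\cap\sigma^\circ\cap[0,1]^N$ such that the $Z(v_i)$ form a basis of $H_\sigma$. These vectors are normalized. Put $\omega_i=x^{v_i}\omega$.

\begin{proposition}\label{prop:gamma}
(1) $\Theta$ and $\gamma$ are well defined on $M$ and preserve degree and charge. We have $\Theta\nabla_\xi=\nabla_\xi^0\Theta$ and $\gamma\nabla=\nabla\gamma$. Moreover $\ker\gamma\subset\ker\iota$.\\
(2) If $v\in L\cap\sigma^\circ$ is normalized, then $\gamma(x^v\omega)\in H_\sigma\{z\}$ and $\gamma(x^v\omega)\equiv[v]$ modulo $\mm$. The $\gamma(\omega_i)$ form a basis of $H_\sigma\{z\}$.\\
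(3) $\tau$ takes values in $H_\sigma$, and the $z\nabla_\xi$ preserve $H_\sigma\{z\}$. Modulo $\mm$ we have $\partial_{s_u}\tau\equiv[u+\delta]|_{z=0}$.
\end{proposition}

\begin{proof}
(1) Let $W_0$ and $\Theta_0$ be the values of $W$ and $\Theta$ at $s=0$. Let $\xi=\sum\xi_ix_i\partial_{x_i}$ with $\xi_i\in\CC$, and put $D=\sum\xi_iD_i$. By \eqref{eq:contig},
$$\Theta_0\big((z\xi+\xi(W_0))x^v\omega\big)=\sum_\beta q^\beta(D+zD\cdot\beta)[v-\beta]=z\nabla^0_{\partial_D}\Theta_0(x^v\omega).$$
The field $\xi$ lifts $\partial_D$, and it is vertical exactly when $D=0$. Since $\Theta=\Theta_0\circ e^{(W-W_0)/z}$, the map $\Theta$ kills the relations of $M$ and is horizontal along $q$ and $s$. It is homogeneous because $[v]$ and $x^v\omega$ have the same degree and charge. The statements on $\gamma$ follow, using \eqref{eq:z} for the $z$-direction. Finally $\ker\gamma$ is a proper homogeneous submodule, so Proposition \ref{prop:simple} (3) applies.

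(2) By \eqref{eq:gor}, $u=v-\delta$ is a normalized element of $L\cap C$. Apply Theorem \ref{thm:I} to $A\cup\{u\}$, and set $s_u=0$ if $u\notin A$. We get $I_v\in\mathbb S_\tau H\{z\}$. So $\gamma(x^v\omega)$ lies in $H\{z\}$, and it is congruent to $[v]$.

Let $\mathrm{pr}$ be the projection $H\to H/H_\sigma$. By Lemma \ref{lem:H} (1), $\mathrm{pr}\,I_v=0$. We show by induction on $l$ that $\mathrm{pr}\,\gamma(\omega_i)$ and $\mathrm{pr}\,\mathbb S_\tau Z(v_i)$ vanish modulo $\mm^l$ for all $i$. This is clear for $l=1$. If it holds for $l$, then
$$0=\mathrm{pr}\,\mathbb S_\tau\gamma(\omega_i)\equiv\mathrm{pr}\,\gamma(\omega_i)+\mathrm{pr}\,(\mathbb S_\tau-1)Z(v_i)\mod\mm^{l+1}.$$
The first term has only nonnegative powers of $z$ and the second only negative ones, so both vanish. Hence $\mathbb S_\tau$ and its inverse preserve $H_\sigma\{z^{\pm1}\}$, and $\gamma(x^v\omega)\in H_\sigma\{z\}$. The $\gamma(\omega_i)$ form a basis because they do so modulo $\mm$.

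(3) The first claim follows from $\mathbb S_\tau1=1+\tau/z+\cdots$, and the second from (1) and (2). For the last one, reduce $\gamma(x^{u+\delta}\omega)=z\nabla_{\partial_{s_u}}\gamma(x^\delta\omega)$ modulo $(\mm,z)$.
\end{proof}

At this stage $\gamma$ is not known to be defined on $G_0$. For this we need the inclusion $\ker\iota\subset\ker\gamma$.

\subsection{The Fano case}

\begin{theorem}\label{thm:fano}
Assume that $E_1,\dots,E_c$ and $c_1$ are ample on $\PP$, and that $|u|<1$ for all $u\in A$.\\
(1) The mirror map $\tau$ is polynomial. It is the coefficient of $1/z$ in $I_\delta$. The $A$-model along $\tau$ is defined over $R[z]$ and has $H_\sigma\otimes R[z]$ as an orthogonal direct factor.\\
(2) $\gamma$ induces an isomorphism of modules with connection
$$G_0\stackrel{\sim}{\longrightarrow}H_\sigma\otimes R[z],\qquad x^\delta\omega\mapsto1.$$
(3) $G_0$ has a unique solution of the Birkhoff problem and, up to a constant, a unique metric. For the right constant, $\gamma$ is an isomorphism of quantum differential systems.
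\end{theorem}

\begin{proof}
The variable $z$ and all nonconstant monomials of $R$ have positive degree. So homogeneous elements of $H\{z\}$ are polynomial. The element $\gamma(x^\delta\omega)$ has degree $0$, hence equals $1$, and $I_\delta=\mathbb S_\tau1$. With Lemma \ref{lem:H} and Proposition \ref{prop:gamma}, this gives (1). The determinant of the $\gamma(\omega_i)$ in the basis $(Z(v_i))$ has degree $0$, hence equals $1$. So the $\gamma(\omega_i)$ form a basis of $H_\sigma\otimes R[z]$. To get (2), it remains to prove that $\ker\gamma=\ker\iota$.

Invert the monomials in $H_\sigma\otimes R[z]$, take the part of charge $0$ and set $z=\pm1$. We get two algebraic vector bundles with connection $Q_\pm$ on $\mathcal M$, which the metric puts in duality. The maps $\gamma:M_\pm\to Q_\pm$ are onto and their kernels lie in $\ker\iota$. Thus $\iota M_-$ is a nonzero quotient $D$-module of $Q_-$, hence a nonzero vector bundle. If $\Bbbk$ is the function field of $\mathcal M$, we therefore have
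\begin{equation}\label{eq:nonzero}
\iota M_-\otimes\Bbbk\neq0.
\end{equation}

Assume that $\ker\gamma\neq\ker\iota$. By Proposition \ref{prop:simple} (2), some $\theta_\alpha$ has an eigenvector in $Q_+$, with eigenvalue $t$ say. Let $V\subset Q_+\otimes\Bbbk$ be the $\Bbbk$-span of the kernel of $\theta_\alpha-t$. The operators $\theta$ commute and their vector fields span the tangent bundle of $\mathcal M$, so $V$ is stable under the connection. It has a basis of eigenvectors of $\theta_\alpha$, and the dual basis of $V^*$ consists again of eigenvectors.

By duality $V^*$ is a quotient of $Q_-\otimes\Bbbk$. We get a $D$-linear map $\chi:M_-\to V^*$ whose image spans $V^*$ over $\Bbbk$. Multiply the dual basis by a suitable nonzero Laurent polynomial. We obtain a basis of $V^*$ of the form $\chi(\eta_1),\dots,\chi(\eta_l)$. Its elements are finite sums of eigenvectors of $\theta_\alpha$, so they are torsion. By Proposition \ref{prop:simple}, $\ker\chi$ is torsion. Hence the $\eta_i$ are torsion too. Thus $\ker\iota$ contains $\ker\chi$ and the $\eta_i$, and so it spans $M_-\otimes\Bbbk$. This contradicts \eqref{eq:nonzero} and proves (2).

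For (3), existence follows from (1) and (2). Uniqueness follows from Lemma \ref{lem:rigid}: the Lefschetz property holds by Lemma \ref{lem:H}, and $x^\delta\omega$ is a generator by Proposition \ref{prop:simple} (3).
\end{proof}

In general the small quantum cohomology is not found at $s=0$, because $\tau$ has components along twisted sectors. It is always reached by a suitable deformation.

\begin{corollary}\label{cor:small}
Assume that $E_1,\dots,E_c$ and $c_1$ are ample. Choose $A$ so that $A+\delta\subset[0,1]^N$ and the $Z(u+\delta)$ form a basis of the part of $H_{\tor}$ of degree less than $1$. There are unique polynomials $s_u(q)$ with $\tau(q,s(q))=0$. The restriction of $G_0$ to $s=s(q)$ is isomorphic, as a quantum differential system, to the orthogonal direct factor of the small $A$-model with fiber $H_\sigma\supset H_{\amb}$.
\end{corollary}

\begin{proof}
We have $|u|=\deg Z(u+\delta)<1$, so the theorem applies. For degree reasons $\tau=\sum_u\tau_uZ(u+\delta)$. By Proposition \ref{prop:gamma} (3), $\tau_u-s_u$ is a polynomial in $q$ and in the $s_{u'}$ of smaller degree. The equations $\tau_u=0$ are therefore triangular.
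\end{proof}

\subsection{Weighted complete intersections}

The corollary applies to every quasismooth complete intersection $X$ of positive dimension and degrees $d_j$ in $\PP(w)$ such that $\sum w_i>\sum d_j$. Let us spell out the case $A=\emptyset$ of the theorem. For $f\in\QQ$ put
$$\nu_f=\#\{i\mid w_if\in\ZZ\}-\#\{j\mid d_jf\in\ZZ\}.$$
The sector of $f$ has dimension $\nu_f-1$ if $\nu_f>0$ and is empty otherwise. Write $w^w=\prod w_i^{w_i}$, $d^d=\prod d_j^{d_j}$ and $\vartheta=zq\partial_q$.

\begin{corollary}\label{cor:hyp}
Let $X$ be as above and $A=\emptyset$. Then $H_\sigma=H_{\amb}$. For $z\neq0$, the ambient $A$-model along $\tau$ is the irreducible $D$-module on $\CC^*$ defined by
$$w^w\prod_{f\in[0,1[,\ \nu_f>0}(\vartheta-fz)^{\nu_f}-d^d\prod_{f\in[0,1[,\ \nu_f<0}(\vartheta-fz)^{-\nu_f}\cdot q.$$
The monomials occurring in $\tau$ are the $q^\beta$ with $\beta>0$, $\nu_\beta>0$ and $\sum\lceil w_i\beta\rceil-\sum\lceil d_j\beta\rceil=1$.
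\end{corollary}

\begin{proof}
A normalized $v\in\sigma^\circ$ has $b>0$, so $Z(v)$ is ambient. Apply \eqref{eq:theta} to both sides of $\prod x_i^{w_i}\cdot x^\delta\omega=q\prod p_j^{d_j}\cdot x^\delta\omega$. We find
$$\prod_i\prod_{l=0}^{w_i-1}(w_i\vartheta-lz)\,x^\delta\omega=\prod_j\prod_{l=0}^{d_j-1}(d_j\vartheta-lz)\,q\,x^\delta\omega.$$
As $G$ is torsion free, common factors can be cancelled. The resulting operator has constant leading coefficient and order $\dim H_{\amb}$. It kills the generator $x^\delta\omega$ of an irreducible module of this rank, so it defines that module. The last assertion is read off from \eqref{eq:I}.
\end{proof}

\begin{remark}
(1) The integer $\sum\lceil w_i\beta\rceil-\sum\lceil d_j\beta\rceil$ is the sum of $c_1\cdot\beta$ and of an age. So if all twisted sectors have age at least $1$, then $\tau$ is a constant multiple of $q\cdot1$, and it vanishes unless $\sum w_i-\sum d_j=1$. In this case the operator above governs the small quantum cohomology, as conjectured by Corti and Golyshev \cite{CG}; see \cite[\S5]{GS}, and compare \cite{CCLT}.\\
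(2) For $c=0$ we have $\tau=0$ and $H_\sigma=H$. We recover \cite[Theorem 5.1.1]{DM}. $\blacklozenge$
\end{remark}

\begin{example}\label{ex:2}
In Example \ref{ex:1}, take $A=\{u_0,u_1\}$. Formula \eqref{eq:I} gives
$$\tau=(s_0+60\,s_1q^{2/3}+2520\,q)\,1+(s_1+14\,q^{1/3})\,\mathbf 1_g.$$
The small quantum cohomology is therefore found at
$$W=x_1+x_2+x_3+x_4-p-14\,\frac{x_1x_2x_3x_4^2}{p^4}-1680\,q,\qquad q=\frac{x_1x_2^2x_3^3x_4^5}{p^{10}}.$$
The component of the small $J$-function along $1$ is $1+9256380\,q^2/z^2+\cdots$. The hypergeometric series $e^{-2520q/z}I_\delta|_{s=0}$ would give $1+16224180\,q^2/z^2+\cdots$. So the correction cannot be omitted.
\end{example}

\section{Limits}\label{sec:limit}

In this section and the next, $X$ is arbitrary and $A$ is large enough so that $\sigma=C$.

\subsection{A presentation of the toric classes}

Fix $g\in\Pi$. Let $\mathcal B_g$ be the finite set of the $k\in\widetilde L\cap[0,1]^{\bar A}$ of charge $g$, and let $k^0$ be its smallest element. For $k\in\mathcal B_g$ put $\theta^k=\prod_{k_\alpha=1}\epsilon_\alpha\theta_\alpha$. By \eqref{eq:theta},
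\begin{equation}\label{eq:box}
y^k\omega=\theta^k\,y^{k^0}\omega\quad\text{in }G.
\end{equation}
Call $k$ {\em stable} if it is a normalized element of $L$ (so that all $k_u$ vanish), and {\em unstable} otherwise. Put $Z(k)=0$ for unstable $k$. Define ideals of $\cS$ by
$$\mathfrak a_g=(\theta^k\ ;\ k\in\mathcal B_g\text{ interior}),\qquad\mathfrak b_g=(\theta^k\ ;\ k\in\mathcal B_g\text{ interior and unstable}).$$
We let $\cS$ act on $H$ through $\theta_i\mapsto D_i$ and $\theta_u\mapsto0$.

\begin{theorem}\label{thm:limit}
There is an isomorphism of $\cS$-modules
$$\mathfrak a_g/\mathfrak b_g\stackrel{\sim}{\longrightarrow}H_{\tor}\cap H^*(X_g)$$
which sends $\theta^k$ to $Z(k)$ for every interior $k\in\mathcal B_g$. Moreover $H_{\tor}$ has the Lefschetz property.
\end{theorem}

For a general quintic threefold, with hyperplane class $P$ and $A=\emptyset$, the left hand side is $(P)/(P^5)$.

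\begin{proof}
We use rational coefficients. The statement is invariant under deformations of $X$ which keep the monomials of the $F_j$. So we may assume that the coefficients of these monomials are generic.

For $k\in\mathcal B_g$ let $V(k)\subset\CC^{\bar A}$ be defined by $\zeta_\alpha=0$ whenever $k_\alpha>0$. Put $\cV(k)=[V(k)/\widetilde K]$ and $\cV=\cV(k^0)$. Then $H^*(\cV)=\cS$, and the class of $\cV(k)$ is $\prod_{k_\alpha=1}\theta_\alpha$. Let
$$\pi:\cV\to Y=\CC^{\bar A}/\!\!/\widetilde K=\Spec\CC[\sigma^\vee\cap\ZZ^N]$$
be the natural map. Because $\sigma=C$, the dual cone $\sigma^\vee$ is generated by the exponents of $\varphi$. The cocharacter $\delta$ contracts $Y$ to a point $o$, and $\widetilde\varphi$ is a function on $Y$ of degree $1$ for this action. The substack $\cZ=\pi^{-1}(o)$ is the union of the $\cV(k)$ with $k$ interior. Let $\cU$ be the complement of the $\cV(k)$ with $k$ unstable. It is the total space over $\PP_g$ of $\bigoplus E_j^{-1}$, where $j$ runs through the equations of $X_g$. On $\cU$ we have $\widetilde\varphi=\sum\zeta_{m+j}F_j$. A subscript $+$ will denote the open set where $\re\widetilde\varphi>0$.

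\smallskip
{\em Step 1: a map to $H^*(X_g)$.} The set $\cU_+$ is a bundle of half-spaces over $\PP_g\smallsetminus X_g$. With the Thom isomorphism we get an $\cS$-linear map, which shifts degrees,
$$\rho:H^*_{\cZ}(\cV)\to H^*(\cU,\cU_+)\simeq H^*(\PP_g,\PP_g\smallsetminus X_g)\simeq H^*(X_g).$$
The first isomorphism is the pull-back by the section $\zeta_{m+j}=\overline{F_j}$, defined by means of Hermitian metrics. For interior $k$, the class of $\cV(k)$ is the product of the Thom classes of the $\zeta_\alpha$ with $k_\alpha=1$. Its image under $\rho$ is thus $Z(k)$ times the sign $\prod_{k_\alpha=1}\epsilon_\alpha$, which comes from the complex conjugations.

\smallskip
{\em Step 2: purity.} We use weights in the sense of \cite{Sa}, and the decomposition and relative hard Lefschetz theorems \cite{BBD,Sa}. Each argument below involves a bounded range of degrees, in which the stacks can be replaced by finite dimensional Borel constructions.

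We claim that $R\pi_*\QQ_{\cV(k)}$ is pure of weight $0$, hence a direct sum of shifted simple perverse sheaves. This is a case of \cite{Ki}; here is the argument, which follows an idea of \cite{DaM}. Let $V'$ be a representation of $\widetilde K$ whose weights all have multiplicity $l$ and have a convex hull of full dimension. Linearize $V(k)\times\PP(V')$ by a generic interior point of this convex hull. The GIT quotient is an orbifold, projective over $Y$, so its direct image on $Y$ is pure. The unstable locus has codimension at least $l$. Hence, in perverse degrees less than $2l-1$, this direct image agrees with that of the projective bundle $[V(k)\times\PP(V')/\widetilde K]$ over $\cV(k)$. The latter has $R\pi_*\QQ_{\cV(k)}$ as a direct factor. The claim follows by letting $l$ grow.

Let $i$ be the inclusion in $\cV$ of a union of some of the $\cV(k)$, and let $i_k$ be the inclusions of these $\cV(k)$. The Mayer-Vietoris resolution shows that the cone of
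$$\textstyle\bigoplus_ki_{k*}i_k^!\QQ\to i_*i^!\QQ$$
has weights at least $1$, and direct images preserve this bound. As $H^j(\cV)$ and $\pH^j(R\pi_*\QQ_\cV)$ are pure of weight $j$, both sides have the same image in each of them. We draw two consequences.
\begin{itemize}
\item[(a)] The images of $H^*_\cZ(\cV)$ and $H^*_{\cZ\smallsetminus\cU}(\cV)$ in $\cS$ are $\mathfrak a_g$ and $\mathfrak b_g$.
\item[(b)] Put $\cK=R\pi_*\QQ_\cV$, $\cK'=R(\pi|_\cU)_*\QQ_\cU$ and $\cK''=\bigoplus_{k\text{ unstable}}R\pi_*i_{k*}i_k^!\QQ$. Then $\cK''$ is pure, and $\pH^j\cK''\to\pH^j\cK\to\pH^j\cK'$ is exact.
\end{itemize}

\smallskip
{\em Step 3: vanishing cycles.} All our complexes on $Y$ are constructible with respect to the torus orbits. Every nonzero face of $\sigma^\vee$ contains an exponent of $\varphi$. By genericity, the restriction of $\widetilde\varphi$ to any orbit other than $o$ is therefore a submersion along its zero locus. So, for a perverse sheaf $\cP$ of this kind, the perverse sheaf of vanishing cycles of $\widetilde\varphi$ (see \cite{KS}) is supported at $o$. Thanks to the contracting action, its stalk is $H^*(Y,Y_+;\cP)$. This group is thus concentrated in degree $0$. It defines an exact functor $\Phi$ with $\Phi(\QQ_o)=\QQ$, and for a complex $\mathcal F$ we have
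$$H^j(Y,Y_+;\mathcal F)=\Phi(\pH^j\mathcal F).$$

A class $\eta\in H^j_{\{o\}}(Y,\mathcal F)=\Hom(\QQ_o[-j],\mathcal F)$ induces a map $\bar\eta:\QQ_o\to\pH^j\mathcal F$. We have:
\begin{itemize}
\item[(c)] $\eta$ vanishes in $H^j(Y,Y_+;\mathcal F)$ if and only if $\bar\eta=0$;
\item[(d)] if $\mathcal F$ is pure, $\eta$ vanishes in $H^j(Y,\mathcal F)$ if and only if $\bar\eta=0$.
\end{itemize}
Indeed (c) holds because $\QQ_o$ is simple and $\Phi$ is exact. It is enough to check (d) on a shifted simple perverse sheaf $\cP$, and the case $\cP=\QQ_o$ is clear. For the others, $H^l_{\{o\}}(Y,\cP)=0$ if $l\leq0$, and $H^l(Y,\cP)=H^l(\cP_o)=0$ if $l\geq0$. So both conditions always hold.

\smallskip
{\em Step 4: the isomorphism.} Let $\eta\in H^j_\cZ(\cV)=H^j_{\{o\}}(Y,\cK)$. By (c), $\rho(\eta)=0$ if and only if the composite $\QQ_o\to\pH^j\cK\to\pH^j\cK'$ vanishes. By (d), this happens when $\eta$ vanishes in $\cS$. Hence $\rho$ factors through $\mathfrak a_g$. By Step 1 the resulting map sends $\theta^k$ to $Z(k)$. It kills $\mathfrak b_g$ and its image is $H_{\tor}\cap H^*(X_g)$.

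Conversely assume that $\rho(\eta)=0$. By (b) and semisimplicity, $\bar\eta$ lifts to $\pH^j\cK''$. Since $\cK''$ splits, this lift is induced by a class $\eta''\in H^j_{\{o\}}(Y,\cK'')$. By (d), $\eta$ and $\eta''$ have the same image in $\cS$. But $\eta''$ is supported on $\cZ\smallsetminus\cU$, so this image lies in $\mathfrak b_g$ by (a).

\smallskip
{\em Step 5: the Lefschetz property.} Assume that $X_g\neq\emptyset$. Let $\widetilde Y\subset\cV$ be the semistable locus for a generic character close to $\widetilde\eta$. It is an orbifold, projective over $Y$, and it contains $\cU$. Its polarization restricts to an ample class on $X_g$, coming from $\PP$. The complex $\widetilde\cK=R(\pi|_{\widetilde Y})_*\QQ$ is pure. The map $\pH^j\cK\to\pH^j\widetilde\cK$ is onto, since the next term of the long exact sequence has weights greater than $j$. Hence $H_{\tor}\cap H^*(X_g)$ is the image of
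$$\textstyle\bigoplus_j\Hom(\QQ_o,\pH^j\widetilde\cK)\longrightarrow\bigoplus_j\Phi(\pH^j\cK')=H^*(X_g).$$
This map commutes with the polarization. The source satisfies the hard Lefschetz theorem about $j=\dim\cU$, by the relative hard Lefschetz theorem. This value of $j$ corresponds to the middle degree of $X_g$. So the Lefschetz maps of the image are surjective because of the source, and injective because of the target.
\end{proof}

\subsection{The limit of the Brieskorn lattice}

Put $G^+=G_0[z^{-1}]$ and $\overline G=G^+/\mm G^+$. Let $\mathcal T$ be the multiplicative set generated by the $\pm(\theta_\alpha-tz)$ with $t\in\QQ\smallsetminus\{0\}$. By \eqref{eq:theta} and \eqref{eq:flat},
\begin{equation}\label{eq:unit}
y^{\max(k,k^\flat)}\omega\in\mathcal T\,y^k\omega\ \cap\ \mathcal T\,y^{k^\flat}\omega.
\end{equation}

\begin{corollary}\label{cor:limit}
We have $\ker\gamma=\ker\iota$, and $\gamma$ induces an isomorphism $\overline G\simeq H_{\tor}[z^{\pm1}]$.
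\end{corollary}

\begin{proof}
Let $\Theta^0:M\to H[z^{\pm1}]$ be the coefficient of $q^0s^0$ in $\Theta$. It is $\cS$-linear by Proposition \ref{prop:gamma} (1), and it sends $y^k\omega$ to $Z(k)$ for interior $k\in\mathcal B_g$. As $\ker\iota$ is stable under multiplication by all Laurent monomials in $q$ and $s$, the first assertion will follow if $\Theta^0(\ker\iota)=0$.

Let $\eta\in\ker\iota$ have charge $g$. By \eqref{eq:unit} there is $T\in\mathcal T$ such that $T\eta=\sum f_k\,y^k\omega$ in $M$, with $f_k\in\cS[z^{\pm1}]$ and $k\in\mathcal B_g$ interior. By \eqref{eq:box} and Proposition \ref{prop:simple} (1), $\sum f_k\theta^k=0$. Theorem \ref{thm:limit} gives $T\,\Theta^0(\eta)=\sum f_kZ(k)=0$. Since $T$ is invertible on $H[z^{\pm1}]$, we get $\Theta^0(\eta)=0$.

The $\cS[z^{\pm1}]$-module $\overline G$ is spanned over $\CC[z^{\pm1}]$ by the $x^v\omega$ with $v=(a,b)$ interior and normalized. The $\theta_u$ act on it by zero. By $(*)$, the $\theta_u$ and the $\theta_i$ with $a_i=0$ span the linear forms of $\cS$. For such an $i$ we have $\theta_ix^v\omega=x^{v+\ee_i}\omega$. Either $v+\ee_i$ is not normalized, and this element lies in $\mm G^+$, or $v+\ee_i$ is normalized with fewer zero coordinates. By induction all the $\theta_\alpha$ are locally nilpotent on $\overline G$.

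Hence the elements of $\mathcal T$ are invertible on $\overline G$, and their inverses act on each element as elements of $\cS[z^{\pm1}]$. By \eqref{eq:unit}, the part $\overline G_g$ of charge $g$ is generated by the $y^k\omega$ with $k\in\mathcal B_g$ interior. Those with $k$ unstable lie in $\mm G^+$. So \eqref{eq:box} gives a surjection $(\mathfrak a_g/\mathfrak b_g)[z^{\pm1}]\to\overline G_g$. Its composite with $\gamma$ is the isomorphism of Theorem \ref{thm:limit}. Both maps are therefore bijective.
\end{proof}

\section{Big quantum cohomology and Frobenius manifolds}\label{sec:big}

\subsection{The mirror theorem}

We call $A$ {\em complete} if $\sigma=C$ and if $A$ contains $v-\delta$ for every normalized $v\in L\cap C^\circ\cap[0,1]^N$. Complete sets exist, since $C$ is a rational polyhedral cone. The {\em formal Brieskorn lattice} $\widehat G_0$ is the closure of the image of $G_0$ in $\varprojlim_lG^+/\mm^lG^+$.

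\begin{theorem}\label{thm:big}
Let $X\subset\PP$ be any smooth complete intersection as in section \ref{sec:A}, and let $A$ be complete.\\
(1) The mirror map is a formal submersion from the space of the $s_u$ onto $H_{\tor}$. The module $H_{\tor}\{z\}$ is an orthogonal direct factor of the $A$-model along $\tau$.\\
(2) $\gamma$ is defined and injective on $G_0$. It induces an isomorphism of modules with connection
$$\widehat G_0\stackrel{\sim}{\longrightarrow}H_{\tor}\{z\}.$$
(3) $\widehat G_0$ has a unique solution of the Birkhoff problem and, up to a constant, a unique metric. For the right constant, $\gamma$ is an isomorphism of formal quantum differential systems.
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:gamma} (3) and completeness, the $\partial_{s_u}\tau$ span $H_{\tor}$ modulo $\mm$, and the connection preserves $H_{\tor}\{z\}$. The metric is nondegenerate on it by Theorem \ref{thm:limit} and Lemma \ref{lem:H} (3).

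(2) The first assertion is in Corollary \ref{cor:limit}. By the same corollary the $\omega_i$ generate $\overline G$, hence $G^+/\mm^lG^+$ for every $l$. Their images form a basis of $H_{\tor}\otimes(R/\mm^l)[z^{\pm1}]$. So $\gamma$ is bijective modulo $\mm^l$. By Proposition \ref{prop:gamma} (2), it maps the image of $G_0$ onto $H_{\tor}\otimes(R/\mm^l)[z]$. We conclude by passing to the limit.

(3) Existence follows from (1) and (2). Lemma \ref{lem:rigid} gives uniqueness: the Lefschetz property is part of Theorem \ref{thm:limit}, and $1$ is a generator because $z\nabla_{\partial_{s_u}}1=\partial_{s_u}\tau$.
\end{proof}

For $c=0$ we have $H_{\tor}=H$, and (2) is the nonequivariant mirror isomorphism of \cite{CCIT2} for $\PP$.

\subsection{Frobenius manifolds}

For $u=(a,b)\in L\cap C$ with $a\geq0$, put $\phi_u=[u+\delta]|_{z=0}$. This makes sense by Proposition \ref{prop:gamma} (2), and $\phi_u=0$ unless $u$ is normalized.

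\begin{corollary}
(1) $H_{\tor}$ is a formal Frobenius submanifold of the big quantum cohomology of $X$, over $\CC[[\Lambda_+]]$. Up to the normalization of the metric, it is determined by the graded module with connection $\widehat G_0$.\\
(2) The orbifold cup product on $H_{\tor}$ is given by $\phi_u\cup_{\orb}\phi_{u'}=\phi_{u+u'}$.
\end{corollary}

\begin{proof}
(1) The operators $(\partial_{s_u}\tau)\bullet_\tau$ preserve $H_{\tor}$ and $\tau$ is a submersion. So $H_{\tor}$ is closed under the big quantum product at its own points. It is graded, contains $1$ and $c_1$, and the metric is nondegenerate on it.

Let $E$ be the solution of the Birkhoff problem for $\widehat G_0$. The section $\gamma^{-1}(1)$ spans the part of $E$ of degree and charge $0$. Its period map $\xi\mapsto z\nabla_\xi\gamma^{-1}(1)$ gives $d\tau$, hence $\tau$. The matrices of the $z\nabla_\xi$ in $E$ give the product. Finally, the metric is unique up to a constant.

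(2) We may assume that $u$ and $u'$ are normalized, since otherwise both sides vanish, and that $u\in A$. Reduce $\gamma(x^{u+u'+\delta}\omega)=z\nabla_{\partial_{s_u}}\gamma(x^{u'+\delta}\omega)$ modulo $(\mm,z)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, {\em Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BH} L. Borisov, R. P. Horja, {\em Applications of homological mirror symmetry to hypergeometric systems: duality conjectures}, Adv. Math. 271 (2015).

\bibitem{BM} L. Borisov, A. Mavlyutov, {\em String cohomology of Calabi-Yau hypersurfaces via mirror symmetry}, Adv. Math. 180 (2003).

\bibitem{CCIT1} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, {\em Computing genus-zero twisted Gromov-Witten invariants}, Duke Math. J. 147 (2009).

\bibitem{CCIT2} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, {\em Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. 114 (2020).

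\bibitem{CCLT} T. Coates, A. Corti, Y.-P. Lee, H.-H. Tseng, {\em The quantum orbifold cohomology of weighted projective spaces}, Acta Math. 202 (2009).

\bibitem{CGIJJM} T. Coates, A. Gholampour, H. Iritani, Y. Jiang, P. Johnson, C. Manolache, {\em The quantum Lefschetz hyperplane principle can fail for positive orbifold hypersurfaces}, Math. Res. Lett. 19 (2012).

\bibitem{CG} A. Corti, V. Golyshev, {\em Hypergeometric equations and weighted projective spaces}, arXiv:math/0607016.

\bibitem{DaM} B. Davison, S. Meinhardt, {\em Cohomological Donaldson-Thomas theory of a quiver with potential, and quantum enveloping algebras}, Invent. Math. 221 (2020).

\bibitem{DM} A. Douai, E. Mann, {\em The small quantum cohomology of a weighted projective space, a mirror $D$-module and their classical limits}, arXiv:0909.4063.

\bibitem{Gi1} A. Givental, {\em A mirror theorem for toric complete intersections}, arXiv:alg-geom/9701016.

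\bibitem{Gi2} A. Givental, {\em Symplectic geometry of Frobenius structures}, in Frobenius manifolds, Aspects Math. E36, Vieweg, 2004.

\bibitem{Gu} J. Gu\'er\'e, {\em Hodge-Gromov-Witten theory}, \'Epijournal G\'eom. Alg\'ebrique 10 (2026), Article 3.

\bibitem{GS} M. Guest, H. Sakai, {\em Orbifold quantum D-modules associated to weighted projective spaces}, arXiv:0810.4236.

\bibitem{HS} L. Heath, M. Shoemaker, {\em Quantum Serre duality for quasimaps}, arXiv:2107.05751.

\bibitem{HV} K. Hori, C. Vafa, {\em Mirror symmetry}, arXiv:hep-th/0002222.

\bibitem{Ir1} H. Iritani, {\em An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009).

\bibitem{Ir2} H. Iritani, {\em Quantum cohomology and periods}, Ann. Inst. Fourier 61 (2011).

\bibitem{JSZ} F. Janda, N. Sultani, Y. Zhou, {\em Gromov-Witten invariants of non-convex complete intersections in weighted projective stacks}, arXiv:2409.06193.

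\bibitem{KS} M. Kashiwara, P. Schapira, {\em Sheaves on manifolds}, Springer, 1990.

\bibitem{Ki} T. Kinjo, {\em Decomposition theorem for good moduli morphisms}, preprint, 2024.

\bibitem{MM} E. Mann, T. Mignon, {\em Quantum D-modules for toric nef complete intersections}, arXiv:1112.1552.

\bibitem{RS} T. Reichelt, C. Sevenheck, {\em Non-affine Landau-Ginzburg models and intersection cohomology}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem{Sa} M. Saito, {\em Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem{Sh} M. Shoemaker, {\em Narrow quantum D-modules and quantum Serre duality}, arXiv:1811.01888.

\bibitem{Su} N. Sultani, {\em Gromov-Witten theory of non-convex complete intersections}, Ph.D. thesis, University of Michigan.

\bibitem{Wa} J. Wang, {\em A mirror theorem for Gromov-Witten theory without convexity}, arXiv:1910.14440.

\bibitem{Zh} Y. Zhou, {\em Quasimap wall-crossing for GIT quotients}, Invent. Math. 227 (2022).

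\end{thebibliography}

\end{document}
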